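\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kt}{\rangle}
\newcommand{\br}{\langle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Toe}{\mathrm{Toe}}
\newcommand{\Han}{\mathrm{Han}}
\begin{document}

\begin{center}
{\Large\bf Scattering theory with minimally nonlocal metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

A few non-Hermitian lattice models of scattering are known to possess a quasi-local metric $\Theta$, and this property was conjectured to be generic (M. Znojil, Phys. Rev. D 78, 025026 (2008)). We determine the least long-range nonlocality that can be reached by any choice of $\Theta$. It is an elementary function of the reflection and transmission amplitudes. The formula covers all quasi-Hermitian finite-range interactions on a chain and short-range complex potentials on the line. We also give a necessary and sufficient condition for a quasi-local metric to exist. Near the known models, the conjecture is true for all real perturbations and false for almost all complex ones. Strictly local complex potentials can have quasi-local metrics in one dimension, but never in two or more.

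\section{Introduction}

Consider the Schr\"odinger equation
\begin{equation}
 H\psi=-\psi''+V(x)\,\psi=k^2\psi
\end{equation}
with a complex short-range potential, or its lattice analogue. A wave arriving from the left defines two amplitudes,
\begin{equation}\label{bc}
 \psi(x)\simeq
 \begin{cases}
 e^{ikx}+R_L\,e^{-ikx}, & x\to-\infty,\\
 T_L\,e^{ikx}, & x\to+\infty,
 \end{cases}
\end{equation}
and a wave arriving from the right defines $R_R$ and $T_R$. In general the usual probability is not conserved. Conservation is restored by the inner product $\br\psi|\Theta|\phi\kt$ if there is a positive metric $\Theta$ with $H^\dagger\Theta=\Theta H$ \cite{Geyer}.

Jones \cite{Jones} examined this procedure for a complex delta function, using Mostafazadeh's metric \cite{delta}. That metric couples $x$ to $-x$ at arbitrarily large distances. As a result, the physical wave function $\Theta^{1/2}\psi$ contains a spurious wave $D'e^{-ikx}$ arriving from the right (see also \cite{Jonesdva}).

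Znojil \cite{prd} replied that the metric is far from unique. He found diagonal metrics for a family of tridiagonal Hamiltonians $H_1,H_2,\ldots$, and he conjectured that such quasi-local metrics, possibly of band-matrix form, are available generically. Further solvable models followed \cite{FT,smeared,crypto}, and the difficulty met by Jones was attributed to the strict locality of his potential \cite{smeared,crypto}.

Related questions have been studied since then. The S-matrix has been linked to particular metrics for zero-range and ${\cal PT}$-symmetric operators \cite{Kuzhel}. Non-Hermitian centers with a unitary S-matrix were constructed in \cite{Jin}. Novikov and Taimanov \cite{NT} showed that a non-real local potential can have a unitary S-matrix in one dimension but not in more. For discrete spectra, the distance of $\Theta$ from the identity was minimized in \cite{KLZ}. To our knowledge, none of these works decides which scatterers have a quasi-local metric, or how much nonlocality is unavoidable for the others.

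We shall answer both questions. Let $\nu(\Theta)$ be the largest physical overlap between a state far to the left and a state far to the right. Our main result is
\begin{equation}\label{main}
 \inf_\Theta\nu(\Theta)=\nu_*:=\sup_k
 \sqrt{\frac{|\tau|+|1-\tau|-1}{|\tau|+|1-\tau|+1}}\,,
 \qquad
 \tau(k)=\frac{T_LT_R}{T_LT_R-R_LR_R}\,.
\end{equation}
For a Hermitian scatterer, $\tau$ is the transmission probability. The unavoidable nonlocality thus measures how far $\tau$ lies from the interval $[0,1]$.

In section \ref{measure} we define $\nu(\Theta)$, and in section \ref{eqs} we describe the Hamiltonians and their wave packets. In section \ref{spaces} we parametrize all metrics, prove (\ref{main}), and characterize the existence of quasi-local metrics. Section \ref{models} applies the results to the models of Jones and Znojil and to local ${\cal PT}$-symmetric potentials. Section \ref{dims} treats higher dimensions, and section \ref{summ} is a summary.

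\section{Long-range nonlocality of the metric}\label{measure}

By a \emph{metric} we always mean a bounded positive operator $\Theta$, with bounded inverse, such that $H^\dagger\Theta=\Theta H$. For unbounded $H$ this relation is understood for the resolvents at a large negative energy. If a metric exists, $H$ is called quasi-Hermitian. In that case $e^{-itH}$ preserves $\br\psi|\Theta|\phi\kt$, and $\Theta^{-1}$ is a metric for $H^\dagger$.

We define
\begin{equation}\label{nu}
 \nu(\Theta)=\lim_{L\to\infty}\ \sup_{\psi,\phi}\
 \frac{|\br\psi|\Theta|\phi\kt|}
 {\sqrt{\br\psi|\Theta|\psi\kt\,\br\phi|\Theta|\phi\kt}}\,,
\end{equation}
where $\psi\ne0$ is supported to the left of $-L$ and $\phi\ne0$ to the right of $L$. This is an analogue of the correlation between past and future in prediction theory \cite{Sarason}. If $\nu(\Theta)>0$, states that are arbitrarily far apart fail to be orthogonal. Not even the sign of the coordinate is then asymptotically observable.

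We call $\Theta$ \emph{quasi-local} if $\nu(\Theta)=0$. The requirement is weak, which makes the negative results below strong. All diagonal and band metrics, including those of \cite{prd,FT,smeared,crypto}, satisfy it. Compact terms in $\Theta$ do not affect $\nu$, because their restrictions to $|x|>L$ tend to zero in norm.

\section{Discrete and continuous Schr\"odinger equations}\label{eqs}

\subsection{In and out waves}

We treat two classes of Hamiltonians together.
\begin{itemize}
\item[(D)] $H=H_0+W$ on $\ell^2(\mathbb Z)$, where $(H_0\psi)_n=2\psi_n-\psi_{n-1}-\psi_{n+1}$ and $W$ is any complex matrix with finitely many nonzero elements.
\item[(C)] $H=-d^2/dx^2+V$ on $L^2(\mathbb R)$, where $V$ is a complex function plus finitely many delta functions, and $\|V\|:=\int(1+|x|)^2|V|\,dx<\infty$.
\end{itemize}
We fold the axis. In class (D) the label $x=1,2,\ldots$ denotes the pair of sites $(1-x,x)$. In class (C) the label $x>0$ denotes the pair of points $(-x,x)$. A wave function then has two components, left and right.

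The energy is $E(k)=2-2\cos k$ or $E(k)=k^2$. The momentum runs over a compact space $\K$, which is the circle $[-\pi,\pi]$ or the real line with one point at infinity. Its positive half $\K_+$ is $(0,\pi)$ or $(0,\infty)$.

Outside a closed null set of exceptional momenta there is a unique $2\times2$ matrix solution
\begin{equation}\label{Psi}
 \Psi(x,k)=e^{-ikx}I+e^{ikx}S(k)+K(x,k),\qquad
 S=\begin{pmatrix}R_L&T_R\\ T_L&R_R\end{pmatrix},
\end{equation}
with $K\to0$ as $x\to\infty$. On the lattice, folding changes the amplitudes by phases that cancel in $\tau$. A tilde will mark quantities belonging to $H^\dagger$. Uniqueness and Green's identity give the familiar relations (cf.\ \cite{Ali,XuJin})
\begin{equation}\label{rel}
 S(-k)=S(k)^{-1},\qquad \Psi(x,-k)=\Psi(x,k)S(-k),\qquad
 \tilde S(k)^\dagger S(k)=I.
\end{equation}
We call $H$ \emph{regular} if $S$ extends continuously to $\K$ and $K$ is square integrable in $(x,k)$.

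\subsection{Formulae for the amplitudes}

In class (D) let $W$ be supported in the box $x\le M$. Let $H^{\rm box}$ be the $2M\times2M$ block of $H$ in this box, and let $Q$ embed $\mathbb C^2$ at its two end sites. Put $z=e^{ik}$. For $x\ge M$ a solution has the form $z^{-x}f+z^xg$, so that
\[
 \psi(M+1)=z\,\psi(M)+z^{-M}(z^{-1}-z)f .
\]
Its part $u$ in the box therefore obeys $A(z)u=z^{-M}(z^{-1}-z)Qf$. This gives
\begin{equation}\label{SD}
 A(z)=H^{\rm box}-E-zQQ^\dagger,\qquad
 S=z^{-2M}\left[(z^{-1}-z)\,Q^\dagger A(z)^{-1}Q-I\right].
\end{equation}
The polynomial $\det(zA(z))$ equals $1$ at $z=0$. Hence $S$ and $K$ are rational in $z$, and $K=0$ for $x\ge M$.

In class (C) we use the Jost solutions $e^{\pm ikx}m_\pm(x,k)$ on the unfolded line,
\[
 m_+(x,k)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,V(y)\,m_+(y,k)\,dy ,
\]
and similarly for $m_-$. Then $T_L=T_R=T=2ik/w$ and $R_{L,R}=w_{L,R}/w$, where
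\[
 w=2ik-\!\int\! Vm_+\,dx,\quad
 w_L=\!\int\! e^{2ikx}Vm_+\,dx,\quad
 w_R=\!\int\! e^{-2ikx}Vm_-\,dx .
\]
For ${\rm Im}\,k\ge0$ the fraction in the Volterra equation is bounded by $\min(y-x,1/|k|)$. The standard iteration \cite{DT} uses only $|V|$ and yields the following facts.
\begin{itemize}
\item The functions $m_\pm/(1+|x|)$ are bounded and depend continuously on $V$, uniformly in $x$ and in ${\rm Im}\,k\geq0$.
\item For $x>0$ one has $|m_\pm(\pm x,k)-1|\le C(1+x)^{-1}(1+|k|)^{-1}$.
\item The functions $w-2ik$, $w_L$ and $w_R$ are bounded and continuously differentiable on the real axis. Moreover, $w$ is analytic above that axis and continuous up to it, so its real zeros form a closed null set.
\end{itemize}
In particular, $S$ is continuous at $k=\infty$. Also
\[
 \Psi(x,k)=F(x,-k)+F(x,k)S(k),\quad
 F=e^{ikx}\,{\rm diag}\big(m_-(-x,k),m_+(x,k)\big),
\]
so $K$ is square integrable whenever $S$ is bounded.

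For the examples we shall use the condition
\begin{equation}\label{star}
 \det A(z)\ne0\ \text{ for }0<|z|\le1,
 \qquad\text{or}\qquad
 w(k)\neq0\ \text{ for }{\rm Im}\,k\ge0 ,
\end{equation}
in class (D) or (C), respectively. It makes $H$ regular. It does the same for $H^\dagger$, because $\tilde A(z)=A(\bar z)^\dagger$ and $\tilde w(k)=\overline{w(-\bar k)}$. It also excludes eigenvalues, since an eigenvector would produce a zero of $\det A$ or $w$.

\subsection{Wave packets}

For $f\in L^2(\K_+;\mathbb C^2)$ put $f_t=e^{-itE}f$ and, for $x>0$,
\[
 (J_\pm f)(x)=\int_{\K_+}\! e^{\pm ikx}f(k)\,\frac{dk}{\sqrt{2\pi}},\qquad
 (\Phi f)(x)=\int_{\K_+}\!\Psi(x,k)f(k)\,\frac{dk}{\sqrt{2\pi}} .
\]
At first we let $f$ have compact support free of exceptional momenta. Then $e^{-itH}\Phi f=\Phi f_t$. On that support $K$ is a Hilbert--Schmidt kernel, and $f_t\to0$ weakly, so the contribution of $K$ dies out as $|t|\to\infty$. The two free packets travel with velocities $\pm E'(k)$, where $E'>0$. Hence, for every fixed $L$ and in norm,
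\begin{equation}\label{as}
 \Phi f_t=
 \begin{cases}
 1_{x>L}\,J_-f_t+o(1),& t\to-\infty,\\
 1_{x>L}\,J_+Sf_t+o(1),& t\to+\infty .
 \end{cases}
\end{equation}
The norms of the two expressions tend to $\|f\|$ and $\|Sf\|$. If $H$ is regular, $\Phi$ is bounded and these statements extend to all $f$.

\section{The choice of the physical Hilbert space}\label{spaces}

\subsection{The ambiguity of the metric}

For a Hermitian $2\times2$ matrix function $G$ on $\K$, define
\[
 G^\sharp(k)=S(-k)^\dagger G(-k)S(-k).
\]
By (\ref{rel}) this operation is an involution. We call a measurable $G$ a \emph{symbol} if it is bounded above and below by positive constants and $G=G^\sharp$, that is,
\begin{equation}\label{sym}
 G(-k)=S(k)^\dagger G(k)S(k).
\end{equation}
For $k\in\K_+$ we write $G_\pm(k)=G(\pm k)$. These will be the metrics seen by outgoing and incoming waves. (Separate in and out metrics occur also in the field theory of \cite{QFT}.) For a positive matrix we put
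\[
 c(G)=|G_{12}|/\sqrt{G_{11}G_{22}}\,.
\]

\begin{lemma}\label{L1}
If $H$ has a metric $\Theta$, then $H$ is regular and there is a symbol $G$ with $\Phi^\dagger\Theta\Phi=G_-$. It satisfies $c(G(k))\le\nu(\Theta)$ for almost all $k\in\K$.
\end{lemma}

\begin{proof}
Let $a\le\Theta\le b$ with $a>0$. The form $q(f,g)=\br\Phi f|\Theta|\Phi g\kt$ is unchanged by $(f,g)\mapsto(f_t,g_t)$. The two limits (\ref{as}) give
\[
 a\|f\|^2\le q(f,f)\le b\|f\|^2,\qquad a\|Sf\|^2\le q(f,f)\le b\|Sf\|^2 .
\]
Thus $\Phi$, $S$ and $S^{-1}$ are bounded. The operator representing $q$ commutes with $e^{-itE}$, and $E$ is injective on $\K_+$. It is therefore multiplication by a matrix $G_-(k)$. Put $G_+=(S^\dagger)^{-1}G_-S^{-1}$. Both matrices lie between $a$ and $b$, so they form a symbol.

Take $f=(\chi,0)$ and $g=(0,\chi)$, where $\chi$ is the indicator of a short interval. As $t\to-\infty$ the two packets lie far away on opposite sides. Hence $|q(f,g)|^2\le\nu(\Theta)^2q(f,f)q(g,g)$. Shrinking the interval to a Lebesgue point gives $c(G_-)\le\nu(\Theta)$. The same argument with $S^{-1}f$, $S^{-1}g$ and $t\to+\infty$ gives $c(G_+)\le\nu(\Theta)$.

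It remains to check regularity. In class (D) the bounded rational function $S$ has no poles on the circle. Since $\Phi$ is bounded, each $\Psi(x,\cdot)$ is square integrable on $\K_+$, and by (\ref{rel}) on $\K$. It therefore has no such poles either.

In class (C) the boundedness of $T=2ik/w$ excludes real zeros $k\ne0$ of $w$. If $w(0)=0$, it forces $w'(0)\ne0$, and the boundedness of $R_{L,R}$ forces $w_{L,R}(0)=0$. So $S$ is continuous at $k=0$ as well.
\end{proof}

For the converse we use the biorthogonal construction
\begin{equation}\label{TG}
 \Theta_G=\tilde\Phi\,G_-\tilde\Phi^\dagger .
\end{equation}
The use of wave operators as similarity maps goes back to Kato \cite{Kato}. Their description modulo compact operators is familiar from Hermitian scattering \cite{KR}. For a bounded function $h$ on $\K$, let $\Toe[h]$ and $\Han[h]$ be the Toeplitz and Hankel operators with kernels
\[
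 \int_\K e^{ik(x-y)}h(k)\,\frac{dk}{2\pi}
 \qquad\text{and}\qquad
 \int_\K e^{ik(x+y)}h(k)\,\frac{dk}{2\pi},\qquad x,y>0 .
\]
If $h$ is continuous on $\K$, then $\Han[h]$ is compact. Indeed, $h$ is a uniform limit of trigonometric polynomials, or of constants plus Schwartz functions, and for these the Hankel kernel is square integrable.

\begin{lemma}\label{L2}
Let $H$ be quasi-Hermitian or satisfy (\ref{star}). There is a finite sum $\Theta_b$ of terms $|\phi_j\kt\br\phi_j|$, with $\phi_j$ eigenvectors of $H^\dagger$, such that $\Theta=\Theta_G+\Theta_b$ is a metric for every symbol $G$. It has the form
\begin{equation}\label{structure}
 \Theta=\Toe[G]+\Han[GS]+\text{compact}.
\end{equation}
Conversely, every metric has this form, with the symbol given by Lemma \ref{L1}.
\end{lemma}

\begin{proof}
Both $H$ and $H^\dagger$ are regular. So $\Theta_G$ is bounded and nonnegative, and $H^\dagger\tilde\Phi=\tilde\Phi E$ gives $H^\dagger\Theta_G=\Theta_GH$. Modulo compact operators, $\tilde\Phi=J_-+J_+\tilde S$. From (\ref{rel}) and (\ref{sym}) we have
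\[
 \tilde SG_-\tilde S^\dagger=G(k),\qquad
 \tilde SG_-=G(k)S(k),\qquad
 G_-\tilde S^\dagger=G(-k)S(-k).
\]
Multiplying out (\ref{TG}), we find that $\Theta_G$ has the form (\ref{structure}).

First take the continuous symbol $G=I+I^\sharp$. Then $\Theta_G$ is a compact perturbation of the strictly positive operator $\Toe[G]$. Its kernel $N=\ker\tilde\Phi^\dagger$ is therefore finite-dimensional. It is invariant under the resolvent of $H$, and so under $H$.

Under (\ref{star}) there are no eigenvalues, so $N=\{0\}$ and we put $\Theta_b=0$. If $H$ has a metric $\Theta_0$, then $N$ has a basis of eigenvectors $\psi_j$ with real eigenvalues. We take $\phi_j=\Theta_0\psi_j$. The resulting $\Theta_b$ intertwines $H$ with $H^\dagger$ and is positive on $N$. In both cases $\Theta_G+\Theta_b$ is a nonnegative Fredholm operator with trivial kernel, hence a metric. Any other symbol dominates a positive multiple of $I+I^\sharp$, so it gives a metric too.

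For the converse, note that $\br\tilde\Phi f_t|\Phi g_t\kt$ does not depend on $t$. The limit $t\to-\infty$ gives $\tilde\Phi^\dagger\Phi=I$. If $\Theta$ has the symbol $G$, it follows that $\Phi^\dagger(\Theta-\Theta_G)\Phi=0$. Exchanging $H$ and $H^\dagger$ above shows that $\ker\Phi^\dagger$ is finite-dimensional. Therefore $\Theta-\Theta_G$ has finite rank.
\end{proof}

In particular, condition (\ref{star}) implies quasi-Hermiticity.

\subsection{The least nonlocal metric}

We must now make $G$ and $S^\dagger GS$ as nearly diagonal as possible at the same time. For an invertible $2\times2$ matrix $S$ define $\ell\ge0$ by
\begin{equation}\label{ell}
 \cosh\ell=\frac{|S_{11}S_{22}|+|S_{12}S_{21}|}{|\det S|}=|\tau|+|1-\tau| .
\end{equation}
This number does not change when rows or columns of $S$ are rescaled. In terms of it, $\nu_*=\sup_k\tanh(\ell(k)/2)$. The next proof shows that $e^\ell$ is the optimally scaled condition number of $S$ in the sense of Bauer \cite{Bauer}.

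\begin{lemma}\label{L3}
Every positive matrix $G$ satisfies
\begin{equation}\label{trade}
 {\rm artanh}\,c(G)+{\rm artanh}\,c(S^\dagger GS)\ge\ell .
\end{equation}
If no element of $S$ vanishes, there is a $G$, continuous in $S$, for which $c(G)$ and $c(S^\dagger GS)$ both equal $\tanh(\ell/2)$. Otherwise $\ell=0$, and both can be made arbitrarily small.
\end{lemma}

\begin{proof}
For positive diagonal matrices $P,P'$ put $Z=P^{1/2}SP'^{-1/2}$. Let $\kappa\ge1$ be the ratio of the singular values of $Z$. Then
\begin{equation}\label{kappa}
 \kappa+\kappa^{-1}=\frac{\sum_{i,j}|Z_{ij}|^2}{|\det Z|}\ge2\cosh\ell ,
\end{equation}
with equality if $|Z_{11}|=|Z_{22}|$ and $|Z_{12}|=|Z_{21}|$.

Let $P,P'$ be the diagonal parts of $G$ and $G'=S^\dagger GS$, and put $c=c(G)$, $c'=c(G')$. We have $(1-c)P\le G\le(1+c)P$, and likewise for $G'$. Hence
\[
 \frac{1-c'}{1+c}\le Z^\dagger Z\le\frac{1+c'}{1-c},
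 \qquad
 e^{2\ell}\le\kappa^2\le\frac{(1+c)(1+c')}{(1-c)(1-c')} .
\]
This is (\ref{trade}).

Conversely, given $P$ and $P'$, take
\[
 G=P^{1/2}(ZZ^\dagger)^{-1/2}P^{1/2},
 \qquad\text{so that}\qquad
 S^\dagger GS=P'^{1/2}(Z^\dagger Z)^{1/2}P'^{1/2}.
\]
The diagonal factors do not affect $c$, and both middle factors have eigenvalue ratio $\kappa$. Any positive matrix $X$ obeys $1-c(X)^2\ge4\det X/({\rm tr}\,X)^2$. So both values of $c$ are at most $(\kappa-1)/(\kappa+1)$.

If no element of $S$ vanishes, take $P^{1/2}={\rm diag}(1,\alpha)$ and $P'^{-1/2}={\rm diag}(1,\beta)$, with $\alpha\beta=|S_{11}/S_{22}|$ and $\alpha/\beta=|S_{12}/S_{21}|$. Then (\ref{kappa}) is an equality and $\kappa=e^\ell$. Otherwise $S$ is triangular up to a permutation of its columns. We scale the two diagonal elements of that triangular matrix to modulus one and make the remaining element arbitrarily small. Then $\kappa\to1$.
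\end{proof}

\begin{theorem}\label{T1}
For every quasi-Hermitian $H$ of class {\rm(D)} or {\rm(C)}, one has $\inf_\Theta\nu(\Theta)=\nu_*$. The infimum is attained if $\nu_*>0$. It vanishes if and only if $\tau(k)\in[0,1]$ for all $k$.
\end{theorem}

\begin{proof}
Lemma \ref{L1} and (\ref{trade}) give $\nu(\Theta)\ge\tanh(\ell(k)/2)$ almost everywhere. By continuity, $\nu(\Theta)\ge\nu_*$.

Now fix $\mu\ge\nu_*$ with $\mu>0$. Let ${\cal C}(k)$ be the set of positive matrices $G$ with $c(G)\le\mu$ and $c(S(k)^\dagger GS(k))\le\mu$. By the Cauchy--Schwarz inequality it is a convex cone.

Near every $k_0\in\K$ we can choose $G(k)\in{\cal C}(k)$ continuously. If no element of $S(k_0)$ vanishes, Lemma \ref{L3} provides the choice. Otherwise it provides a constant matrix that satisfies both inequalities strictly at $k_0$, and hence nearby. A partition of unity gives a continuous choice $G_0$ on all of $\K$. Also $G_0^\sharp(k)\in{\cal C}(k)$, because $S(k)^\dagger G_0^\sharp(k)S(k)=G_0(-k)$. Thus $G=G_0+G_0^\sharp$ is a continuous symbol with $c(G)\le\mu$.

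Lemma \ref{L2} gives a metric $\Theta=\Toe[G]+\text{compact}$. For a left state $\psi$ and a right state $\phi$, with Fourier transforms $\hat\psi$ and $\hat\phi$,
\[
 \Big|\int\overline{\hat\psi}\,G_{12}\,\hat\phi\,dk\Big|
 \le\mu\Big(\int G_{11}|\hat\psi|^2dk\Big)^{1/2}
 \Big(\int G_{22}|\hat\phi|^2dk\Big)^{1/2}.
\]
Hence $\nu(\Theta)\le\mu$. The last statement follows from (\ref{ell}).
\end{proof}

\subsection{The existence of quasi-local and band-matrix metrics}

When $\nu_*=0$ we still have to decide whether the infimum is attained. Let ${\cal A}$ be the set of bounded functions $h$ on $\K$ such that, on the unfolded axis,
\[
 \|1_{x>L}\,h(p)\,1_{x<-L}\|\to0\qquad(L\to\infty),
\]
where $p$ is the momentum. Equivalently, the part of $\Han[h]$ in $x,y>L$ tends to zero. This is a classical function algebra \cite{Sarason}, and we need only the following elementary properties.

It is uniformly closed. It is closed under products, as one sees by inserting $1_{x>0}+1_{x\le0}$ between the factors and using translation invariance. It contains all bounded uniformly continuous functions, because Fej\'er smoothing approximates them by functions with $h(p)$ of finite range. If $h\in{\cal A}$ is real, then $h(p)$ is self-adjoint and so $h(-k)\in{\cal A}$. If also $\inf h>0$, then $1/h\in{\cal A}$ by polynomial approximation.

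\begin{theorem}\label{T2}
A quasi-Hermitian $H$ of class {\rm(D)} or {\rm(C)} has a quasi-local metric if and only if
\begin{equation}\label{crit}
 \overline{R_L}\,T_R+\rho\,\overline{T_L}\,R_R=0\quad\text{a.e. on }\K
\end{equation}
for some real $\rho\in{\cal A}$ with $\inf\rho>0$. In class {\rm(D)} one can take $\rho$ rational in $e^{ik}$. The metric can then be chosen as a band matrix plus the exponentially decaying bound-state term $\Theta_b$. It is a band matrix if $H$ has no eigenvalues outside $[0,4]$.
\end{theorem}

\begin{proof}
Condition (\ref{crit}) says that $S^\dagger G_0S$ is diagonal for $G_0={\rm diag}(1,\rho)$. If it holds, $G=G_0+G_0^\sharp$ is a diagonal symbol and the elements of $GS$ lie in ${\cal A}$. By (\ref{structure}) the corresponding metric is quasi-local.

Conversely, let $\nu(\Theta)=0$. By Lemma \ref{L1} the symbol is $G={\rm diag}(g_1,g_2)$, and (\ref{sym}) gives (\ref{crit}) with $\rho=g_2/g_1$. This function is bounded above and below by positive constants. In class (D) it is rational, hence continuous, unless $\overline{T_L}R_R\equiv0$. In that case we may replace it by $1$.

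In class (C), formula (\ref{structure}) shows that $g_1T,\,g_2T\in{\cal A}$. If $T(0)\ne0$, then $1/T$ is continuous on $\K$, so $g_1,g_2,\rho\in{\cal A}$. If $T(0)=0$, then $w(0)\ne0$ and $R_R(0)\ne0$. Since $T/\overline T=-\overline w/w$, equation (\ref{crit}) makes $\rho$ continuous on some interval $|k|\le4\delta$. Choose a continuous $\chi$ with values in $[0,1]$, equal to $0$ for $|k|\le\delta$ and to $1$ for $|k|\ge2\delta$. Then $\chi g_j=(\chi/T)\,g_jT\in{\cal A}$, and
\[
 \rho=\chi(k/2)\,\frac{\chi g_2+1-\chi}{\chi g_1+1-\chi}
 +\big[1-\chi(k/2)\big]\rho\ \in\ {\cal A}.
\]

It remains to construct the band matrix in class (D). Start from a rational diagonal symbol $G$. Let $s(z)$ be a common denominator of $G$, $\tilde S$ and $\tilde K$ with no zeros on the circle. Multiply $G$ by the positive even function $|s(z)s(1/z)|^2$, which gives another symbol. By (\ref{rel}) and (\ref{sym}) the integrand in the kernel of (\ref{TG}) is even in $k$, so
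\[
 \Theta_G(x,y)=\frac1{4\pi}\int_{-\pi}^{\pi}
 \tilde\Psi(x,k)\,G(-k)\,\tilde\Psi(y,k)^\dagger\,dk .
\]
Insert (\ref{Psi}). Each term is a Fourier coefficient of one of finitely many Laurent polynomials. The terms of index $\pm(x-y)$ give $\Toe[G]$, which is banded and does not couple the two sides. Any other term has index $\pm(x+y)$, or index $\pm x$ with $y<M$, or index $\pm y$ with $x<M$, or has $x,y<M$. These terms form a finite matrix.

Finally, an eigenvector of $H^\dagger$ has a tail $z^xg$ with $|z|\le1$. The tail decays exponentially, and it vanishes if the eigenvalue lies in $[0,4]$.
\end{proof}

\subsection{The spurious incoming wave}

Since $\Theta-\Theta_G$ has finite rank and $\tilde\Phi^\dagger\Phi=I$, we have $\Theta\Phi f_t=\tilde\Phi G_-f_t+o(1)$. By (\ref{as}) and $\tilde SG_-=G_+S$, this means
\[
 \Theta J_\pm f_t=J_\pm G_\pm f_t+o(1),\qquad t\to\pm\infty .
\]
The relation passes to polynomials in $\Theta$ and then to its square root. The physical wave $\Theta^{1/2}\Phi f_t$ of \cite{Jones} therefore has incoming amplitude $G_-^{1/2}f$ and outgoing amplitude $G_+^{1/2}Sf$. They are connected by the unitary matrix
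\[
 S_{\rm phys}=G_+^{1/2}\,S\,G_-^{-1/2},
\]
and the spurious amplitude is $D'=(G_-^{1/2})_{21}$.

It follows that $D'=0$ can be achieved for \emph{every} quasi-Hermitian Hamiltonian in our two classes. It suffices to take $G_-=I$ and $G_+=(SS^\dagger)^{-1}$ in Lemma \ref{L2}. This confirms the weaker version of the conjecture in \cite{prd}, which asks only for $D'=0$. However, (\ref{trade}) shows that $D'=0$ forces $c(G_+)\ge\tanh\ell$. The nonlocality is merely moved to the outgoing waves.

For a quasi-local metric, $S_{\rm phys}$ is a diagonal rescaling of $S$ and has the same $\tau$. The physical transmission probability is then $\tau(k)$, whichever quasi-local metric is used.

\section{Solvable models and their perturbations}\label{models}

\subsection{The complex delta function}

Let $V=2g\,\delta(x)$ with $g=\lambda(1+i\varepsilon)$, $\lambda>0$ and $\varepsilon$ real, as in \cite{Jones,delta}. Then $w=2ik-2g$ and $w_L=w_R=2g$. Condition (\ref{star}) holds, and
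\[
 \tau=\frac{k^2}{k^2+g^2},\qquad
 \cosh\ell=\frac{k^2+|g|^2}{|k^2+g^2|},\qquad
 \tanh\ell=\frac{2\lambda|\varepsilon k|}{k^2+|g|^2}.
\]
The maximum is at $k=|g|$. Theorem \ref{T1} gives, for every $\varepsilon$,
\begin{equation}
 \min_\Theta\nu(\Theta)=\frac{|\varepsilon|}{1+\sqrt{1+\varepsilon^2}}\,.
\end{equation}
No choice of metric removes the long-range coupling in this model.

As a check, Jones obtained $D'=\varepsilon\lambda k/[2(k^2+\lambda^2)]$ to first order in $\varepsilon$. To that order this means $c(G_-)=2|D'|=\ell/2$, which is the balanced optimum of Lemma \ref{L3}.

\subsection{Perturbations of the tridiagonal models}

Write $\Delta=\det S$. For a real Hamiltonian, complex conjugation gives $\overline S=S^{-1}$. Thus $\overline{R_L}=R_R/\Delta$ and $\overline{T_L}=-T_L/\Delta$. It follows that $\tau=1-|R_L|^2$, and (\ref{main}) and (\ref{crit}) become
\begin{equation}\label{real}
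 \nu_*^2=1-\frac{1}{\max\{1,\sup_k|R_L|^2\}},\qquad
 R_R\,(T_R-\rho\,T_L)=0 .
\end{equation}

All the models $H_1,H_2,\ldots$ of \cite{prd} are tridiagonal matrices of the form
\begin{equation}\label{Zn}
 H_{nn}=2,\qquad H_{n,n+1}=-1-a_n,\qquad H_{n+1,n}=-1+a_n .
\end{equation}
We assume that $a_n\in(-1,1)$ and that the number of nonzero $a_n$ is finite and positive.

\begin{theorem}\label{T3}
Fix a model (\ref{Zn}) and a finite box containing its interaction. Among the complex perturbations supported in that box there is an open ball around zero with the following properties.
\begin{enumerate}
\item[(a)] Every perturbed Hamiltonian in the ball is quasi-Hermitian.
\item[(b)] Every real one has a band-matrix metric.
\item[(c)] Outside a relatively closed set of measure zero, none has a quasi-local metric, and in fact $\nu_*>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We verify (\ref{star}) for (\ref{Zn}). As in \cite{prd}, a diagonal similarity that is constant on each tail makes $H$ symmetric, with off-diagonal elements $-b_n=-\sqrt{1-a_n^2}$. A zero of $\det A(z)$ would give a nonzero solution of the symmetric problem with both tails proportional to $z^x$.

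For $|z|<1$ this would be an eigenvector with eigenvalue outside $[0,4]$, which is impossible because $b_n\le1$. For $|z|=1$ and $z\ne\pm1$, conservation of the current makes both tails vanish, and the recurrence gives $\psi=0$. For $z=1$, summation by parts gives
\[
 \sum_n b_n|\psi_{n+1}-\psi_n|^2+\sum_n(2-b_n-b_{n-1})|\psi_n|^2=0 .
\]
So $\psi$ is constant, and it is zero because some $b_n<1$. The case $z=-1$ reduces to this one under $\psi_n\mapsto(-1)^n\psi_n$.

The polynomial $\det(zA(z))$ thus has no zeros in the closed unit disc. This persists under small perturbations, and Lemma \ref{L2} applies.

(b) By (\ref{SD}), the ratio $T_R/T_L$ equals $p_R/p_L$, where $p_R$ and $p_L$ are the two off-diagonal corner cofactors of $A(z)$. Neither contains an element of $zQQ^\dagger$, so both are polynomials in $E$. For (\ref{Zn}) they are the positive constants $\prod(1+a_n)$ and $\prod(1-a_n)$. After a small real perturbation they remain positive on $[0,4]$. Hence $\rho=p_R/p_L$ satisfies (\ref{real}). There are no eigenvalues, so Theorem \ref{T2} gives a band metric.

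(c) By (\ref{rel}), $\tau(k)=T_L(k)T_R(-k)$. Thus $\tau(\pi/2)$ is a rational function of the elements of $W$, holomorphic in the ball. It is not constant, since it equals $1$ for the free chain and $0$ for the free chain with its central bond removed. Its imaginary part is therefore a nonzero real-analytic function. Off the zero set of that function, $\tau(\pi/2)\notin[0,1]$ and $\nu_*>0$.
\end{proof}

\subsection{Strictly local ${\cal PT}$-symmetric potentials}

Let $H$ commute with ${\cal PT}$, where ${\cal P}$ exchanges the two sides and ${\cal T}$ is complex conjugation. Then $\overline S=\sigma_1S^{-1}\sigma_1$ (cf.\ \cite{Ali}), so that $\overline{R_{L,R}}=R_{L,R}/\Delta$ and $\overline{T_L}=-T_R/\Delta$. Now $\tau=|T_L|^2$, and (\ref{main}) and (\ref{crit}) become
\begin{equation}\label{PT}
 \nu_*^2=1-\frac{1}{\max\{1,\sup_k|T_L|^2\}},\qquad
 T_R\,(R_L-\rho\,R_R)=0 .
\end{equation}
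The ratio $R_L/R_R$ is automatically real.

Take $V=2\lambda\delta(x)+U(x)$, with $\lambda>0$ and $U(-x)=\overline{U(x)}$. As $\|U\|\to0$, the function $w-2ik$ tends uniformly to $-2\lambda$ in ${\rm Im}\,k\ge0$, and $w_{L,R}$ tend uniformly to $2\lambda$ on the real axis. For small $\|U\|$, therefore, (\ref{star}) holds and $\rho=w_L/w_R$ is real and close to $1$. It is also uniformly continuous, because $w_{L,R}$ differ from $\int e^{\pm2ikx}V\,dx$ by continuous functions that vanish at infinity. By Theorem \ref{T2}, \emph{every sufficiently small local ${\cal PT}$-symmetric perturbation of a repulsive delta function has a quasi-local metric.} Strict locality of the potential is thus not the obstruction.

On the lattice there is a closed-form example. Put the on-site potentials $v=u+i\gamma$ and $\bar v$ at $n=0$ and $n=1$, and let $r=|v|$. Metrics that couple mirror-image sites are known for finite chains of this type \cite{BJ}. Consider instead the Hermitian tridiagonal matrix $\eta$ with $\eta_{n,n+1}=\bar v$, $\eta_{00}=\eta_{11}=0$, and $\eta_{nn}=r^2$ otherwise. Direct substitution gives $H^\dagger\eta=\eta H$. The same relation then holds for the Hermitian pentadiagonal matrix $\Theta=\eta\,(2+u-H)$. Its elements are $\Theta_{n,n+2}=\bar v$ and
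\[
 \Theta_{nn}=\begin{cases}2u,&n=0,1,\\ u(2+r^2),&\text{otherwise,}\end{cases}
 \qquad
 \Theta_{n,n+1}=\begin{cases}i\gamma\bar v,&n=0,\\ u\bar v,&n=\pm1,\\
 r^2+u\bar v,&\text{otherwise.}\end{cases}
\]
To test positivity we use diagonal dominance, with weight $3r/4$ at $n=0,1$ and weight $1$ elsewhere. For $u\ge12$ and $|\gamma|\le1/4$ we have $u\le r\le1.01u$, and therefore
\begin{align*}
 \tfrac34r\,(2u-|\gamma|r)&>ur+2r,\\
 u(2+r^2)&>\tfrac34r^2(u+1)+r^2+ur+r,\\
 u(2+r^2)&>2(r^2+ur)+\tfrac34r^2+r .
\end{align*}
These inequalities cover the rows $n=0,1$, the rows $n=-1,2$, and all remaining rows, respectively. So $\Theta$ is a band metric at least in this range.

\section{Two and more dimensions}\label{dims}

In $\mathbb R^d$ we call $\Theta$ quasi-local if $\|1_{C,\,|x|>L}\,\Theta\,1_{C',\,|x|>L}\|\to0$ as $L\to\infty$, for all closed cones $C,C'$ that meet only at the origin. For $d=1$ this is the previous definition.

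\begin{theorem}\label{T4}
Let $d\ge2$ and $|V(x)|\le{\rm const}\,(1+|x|)^{-\sigma}$ with $\sigma>d$. Then $H=-\nabla^2+V$ has a quasi-local metric if and only if $V$ is real.
\end{theorem}

The proof shows that the S-matrix is unitary with respect to some momentum-dependent weight. Its last step extends the result of \cite{NT}, which concerns the constant weight.

\begin{proof}
For real $V$ take $\Theta=I$. For the converse put $H_0=-\nabla^2$, $\Lambda=(1+|x|)^{-\sigma/2}$ and $V=\Lambda U\Lambda$, so that $U$ is bounded. The functions $e_p=(2\pi)^{-d/2}\Lambda e^{ipx}$ have a fixed finite $L^2$ norm. For $E=k^2$ define
\[
 Y(E)=\Lambda(H_0-E-i0)^{-1}\Lambda,\qquad
 (\Gamma(E)\phi)(\omega)=\sqrt{k^{d-2}/2}\,\br e_{k\omega}|\phi\kt ,
\]
where $\omega$ runs over the unit sphere. We use the limiting absorption principle in the following form \cite{Agmon}. The limit $Y$ exists in norm, locally uniformly in $E>0$. Both $Y$ and $\Gamma$ are locally H\"older continuous with any exponent below $\min\{1,(\sigma-1)/2\}$, hence with some exponent above $1/2$. Moreover, $\pi\Gamma^\dagger\Gamma={\rm Im}\,Y$ and $\|Y\|=O(1/k)$.

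Above a sufficiently large energy $E_0$ we can define
\[
 X(E)=(I+UY)^{-1}U=U+O(1/k),\qquad S(E)=I-2\pi i\,\Gamma X\Gamma^\dagger ,
\]
with $\|S-I\|\le1/2$. Let $f$ be smooth and compactly supported in the momentum region $p^2>E_0$, and let $f(E)$ be its component on the energy shell. Put
\begin{align*}
 j(t)&=\int e^{-iEt}X(E)\Gamma(E)^\dagger f(E)\,dE,\\
 \psi_t&=e^{-itH_0}f-i\int_{-\infty}^te^{-i(t-s)H_0}\Lambda j(s)\,ds .
\end{align*}
The function $X\Gamma^\dagger f$ has compact support and H\"older exponent above $1/2$. It lies in a Sobolev space of order above $1/2$, so $\int\|j(t)\|\,dt<\infty$. Inserting the first formula into the second gives
\[
 U\Lambda\psi_t=\int e^{-iEt}\,U(I-YX)\Gamma^\dagger f\,dE=j(t).
\]
Thus $\psi_t$ solves the Duhamel equation, and $\psi_t=e^{-itH}\psi_0$. It is asymptotic to $e^{-itH_0}f$ in the past and to $e^{-itH_0}Sf$ in the future.

As in Lemma \ref{L1}, the conserved physical product defines operators $G_-$ and $G_+$ on $p^2>E_0$. They are bounded, strictly positive, commute with $H_0$, and satisfy $G_-=S^\dagger G_+S$. The two asymptotic relations extend by continuity to all square-integrable $f$ in this region.

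A free packet with momenta in a cone $C$ leaves every ball and concentrates in $\pm C$ as $t\to\pm\infty$ \cite{Dollard}. By quasi-locality, $G_\pm$ do not couple disjoint closed sets of directions. By approximation from inside, they do not couple disjoint Borel sets either. They therefore commute with all functions of $p$, and so they are multiplications by functions $\theta_\pm(p)$.

On almost every energy shell, $\theta_-=S(E)^\dagger\theta_+S(E)$, and $S(E)-I$ is compact. A compact multiplication operator on a sphere of positive dimension is zero. Hence $\theta_-=\theta_+=:\theta$. Expanding $S^\dagger\theta S=\theta$, we obtain
\[
 \theta\,\Gamma X\Gamma^\dagger-\Gamma X^\dagger\Gamma^\dagger\theta
 =-2\pi i\,\Gamma\,\big(X^\dagger\Gamma^\dagger\theta\,\Gamma X\big)\,\Gamma^\dagger .
\]
The operator in parentheses has norm $O(1/k)$. We compare kernels and write $\hat V(q)=(2\pi)^{-d}\int Ve^{-iqx}dx$. For almost all $k$ and almost all $p,p'$ of length $k$, with a uniform error,
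\begin{equation}\label{born}
 \theta(p')\,\hat V(p'-p)=\theta(p)\,\overline{\hat V(p-p')}+O(1/k).
\end{equation}

Fix a vector $q$ and an integer $n$. On spheres of growing radius choose points $p_0,\ldots,p_n$ with $p_{j+1}-p_j\to q$, for instance equally spaced along a great circle. After an arbitrarily small displacement, (\ref{born}) holds for all consecutive pairs. Along a subsequence, $\theta(p_j)\to\theta_j\in[a,b]$, where $a$ and $b$ are the positive bounds of $\Theta$. Since $\hat V$ is continuous,
\[
 \theta_{j+1}\hat V(q)=\theta_j\,\overline{\hat V(-q)},\qquad j=0,\ldots,n-1 .
\]
Either both Fourier coefficients vanish, or their ratio is a positive number whose $n$th power lies in $[a/b,\,b/a]$. As $n$ is arbitrary, that ratio is $1$. Hence $\hat V(q)=\overline{\hat V(-q)}$ for all $q$, and $V$ is real.
\end{proof}

\section{Summary}\label{summ}

In one dimension, the metrics of a quasi-Hermitian scatterer are parametrized, up to finite rank, by a positive $2\times2$ matrix function of the momentum. This freedom always suffices to remove the spurious incoming wave. It cannot reduce the overlap between distant left and right states below the value (\ref{main}), and that bound is sharp.

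Quasi-local metrics exist exactly under condition (\ref{crit}). On the lattice they can then be chosen banded, apart from bound-state terms. The diagonal metrics of \cite{prd} turn into band matrices under all small real perturbations in a fixed box, whereas almost every small complex perturbation rules out quasi-locality. For local complex potentials, quasi-local metrics exist on an open set of ${\cal PT}$-symmetric interactions on the line, and they do not exist in higher dimensions.

All of these statements concern bounded metrics with bounded inverses. Unbounded metrics and long-range interactions have not been considered.

\begin{thebibliography}{99}

\bibitem{Geyer}
F. G. Scholtz, H. B. Geyer and F. J. W. Hahne, Ann. Phys. (NY) 213, 74 (1992).

\bibitem{Jones}
H. F. Jones, Phys. Rev. D 76, 125003 (2007).

\bibitem{delta}
A. Mostafazadeh, J. Phys. A: Math. Gen. 39, 13495 (2006).

\bibitem{Jonesdva}
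H. F. Jones, Phys. Rev. D 78, 065032 (2008).

\bibitem{prd}
M. Znojil, Phys. Rev. D 78, 025026 (2008), arXiv:0805.2800.

\bibitem{FT}
M. Znojil, J. Phys. A: Math. Theor. 41, 292002 (2008).

\bibitem{smeared}
M. Znojil, Phys. Rev. D 80, 045009 (2009), arXiv:0903.1007.

\bibitem{crypto}
M. Znojil, SIGMA 5, 085 (2009), arXiv:0908.4045.

\bibitem{Kuzhel}
P. A. Cojuhari and S. Kuzhel, arXiv:1203.2110;
P. A. Cojuhari, A. Grod and S. Kuzhel, arXiv:1403.6726.

\bibitem{Jin}
L. Jin and Z. Song, arXiv:1109.2187;
L. Jin, arXiv:2201.11894.

\bibitem{NT}
R. G. Novikov and I. A. Taimanov, Ann. Henri Poincar\'e 25, 3899 (2024).

\bibitem{KLZ}
D. Krej\v{c}i\v{r}\'{\i}k, V. Lotoreichik and M. Znojil, arXiv:1804.06766.

\bibitem{Sarason}
H. Helson and D. Sarason, Math. Scand. 21, 5 (1967);
D. Sarason, Trans. Amer. Math. Soc. 207, 391 (1975).

\bibitem{Ali}
A. Mostafazadeh, arXiv:1405.4212 and arXiv:1711.05450.

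\bibitem{XuJin}
H. S. Xu and L. Jin, arXiv:2310.02908;
J.-W. Ryu, H. Schomerus and H. C. Park, arXiv:2602.06349.

\bibitem{DT}
P. Deift and E. Trubowitz, Commun. Pure Appl. Math. 32, 121 (1979).

\bibitem{QFT}
Pseudo-Hermitian QFT: relativistic scattering and symmetry structure, arXiv:2510.27404.

\bibitem{Kato}
T. Kato, Math. Ann. 162, 258 (1966).

\bibitem{KR}
J. Kellendonk and S. Richard, On the structure of the wave operators in one dimensional potential scattering, Math. Phys. Electron. J. 14 (2008).

\bibitem{Bauer}
F. L. Bauer, Numer. Math. 5, 73 (1963).

\bibitem{BJ}
J. L. Barnett, arXiv:2002.04703;
J. L. Barnett and Y. N. Joglekar, arXiv:2302.13204.

\bibitem{Agmon}
S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2, 151 (1975);
D. R. Yafaev, Mathematical Scattering Theory: Analytic Theory (AMS, Providence, 2010).

\bibitem{Dollard}
J. D. Dollard, Commun. Math. Phys. 12, 193 (1969).

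\end{thebibliography}
\end{document}
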